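\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A discrete Garsia--R\"uedy theorem\\ for face-edge-constraint nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoffmann and Ye showed that the spin multi-ratio determines a face-edge-constraint net up to spin transformations, and that solutions of their discrete Dirac equation lead to such nets. We prove the corresponding existence theorems. On a polyhedral sphere every spin class is realized in $\R^3$ if and only if some vertex has odd degree. In that case, for almost every potential, every eigenspinor of the Dirac operator gives a realization. In any genus almost every spin class has a closed realization once the net is fine enough, and this fails for coarse nets.
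\end{abstract}

\section{Introduction}

A nowhere vanishing spinor on a Riemann surface which solves
\[D\phi=\rho\,\phi\]
for a real potential $\rho$ defines the differential of a conformal immersion into $\R^3$ \cite{Fr,KPP}. The immersion closes up if its periods vanish. By the theorem of Garsia and R\"uedy \cite{Ga,Ru}, every compact Riemann surface has a closed conformal immersion (see \cite{CKPPS} for the spinorial point of view).

Hoffmann and Ye \cite{HY} developed a discrete theory in which surfaces are face-edge-constraint nets and conformal classes are replaced by spin classes. They proved that the spin multi-ratio determines the spin class of a net, and that a solution of the Dirac equation on an intrinsic net yields edges which close around every face. The first result is a uniqueness theorem and the second is conditional. To obtain a net one needs a solution which vanishes nowhere, never makes neighbouring normals antipodal, and has no periods. Solutions are computed in \cite{Ye,LF}, the latter with constraints for the periods, but we know of no theorem which says that a given class can be realized.

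In this paper we ask whether every spin class is realized. After the preliminaries in Section~\ref{sec:prelim}, we settle the question for the sphere in Section~\ref{sec:sphere}: \emph{the answer is yes if and only if the net has a vertex of odd degree} (Theorem~\ref{thm:main}). The spin equivalence classes of such nets therefore fill the whole torus $(\C^*)^{|V|-2}$. No genericity is assumed of the class. Moreover, for almost every potential all eigenspinors give realizations (Theorem~\ref{thm:eigen}), so the eigenvalue method of Crane, Pinkall and Schr\"oder \cite{CPS}, applied to this operator, almost never degenerates.

In Section~\ref{sec:periods} we close the periods. In every genus, almost every class is realized on every sufficiently fine net (Theorem~\ref{thm:fine}). A fixed number of subdivisions, independent of the genus, makes any triangulation fine enough. The same method realizes almost every class on a sphere without odd vertices. On the other hand, there are nets of arbitrarily large face-width on which almost no class is realized.

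The closest existence results known to us concern the Coulomb gauges of Kenyon, Lam, Ramassamy and Russkikh \cite{KLRR}, which turn positive weights on a bipartite planar graph into a planar circle pattern. It is also well known that generic matrices on a connected graph have simple eigenvalues and nowhere vanishing eigenvectors (see e.g.\ \cite{AU}). Here we need a further non-vanishing on every edge, for fixed off-diagonal entries, and on the sphere this comes from a lemma on odd cycles in planar graphs. The idea of closing periods by the implicit function theorem at a degenerate configuration is familiar from Traizet's work on minimal surfaces \cite{Tr}.

\section{Preliminaries:\\ Spin classes and the Dirac equation}
\label{sec:prelim}

We identify $\R^3$ with $\Im\H$ and $\C$ with $\operatorname{span}\{1,\qk\}$, so that $\H=\C\oplus\C\qj$. The elements of $\C\qj$ are those which anticommute with $\qk$, and the product of two of them lies in $\C$.

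A \emph{net} $X=(V,E,F)$ is a polyhedral cell decomposition of a closed connected oriented surface $\Sigma$: the faces are embedded polygons, all vertices have degree at least three, and two faces meet in an edge, in a vertex, or not at all. On the sphere these are the combinatorial types of convex polyhedra.

Let $G$ be the dual graph. We call its vertices \emph{nodes} and its faces \emph{cells}, so nodes are faces of $X$ and cells correspond to vertices of $X$. The graph $G$ is simple and $3$-connected, and every cell is bounded by an induced cycle \cite[\S5.5]{MT}. On the sphere, $G$ is bipartite if and only if all vertices of $X$ have even degree. For $f:V\to\R^3$ we write $df_{ij}$ for the edge vector between the faces $i$ and $j$, oriented as in $i$.

\begin{lemma}\label{lem:plane}
Let $n,n'$ be unit vectors with $n+n'\neq0$. Then $\Im$ maps $\{Y\in\H: nY=-Yn'\}$ bijectively onto the plane $(n+n')^\perp$.
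\end{lemma}
\begin{proof}
For $Y=h+u$ with $h$ real and $u$ imaginary,
\[nY+Yn'=-\langle n+n',u\rangle+h(n+n')+(n-n')\times u.\]
The real part vanishes exactly when $u\perp n+n'$. Then $(n-n')\times u$ is parallel to $n+n'$, so the imaginary part vanishes for exactly one $h$.
\end{proof}

\begin{definition}[\cite{HY}]
A \emph{face-edge-constraint net} $(X,f,n)$ consists of maps $f:V\to\R^3$ and $n:F\to\mathbb S^2$ such that on every edge
\[n_i+n_j\perp df_{ij},\qquad df_{ij}\neq0,\qquad n_i+n_j\neq0.\]
Its \emph{hyperedges} are the quaternions $E_{ij}$ with $\Im E_{ij}=df_{ij}$ and $n_iE_{ij}=-E_{ij}n_j$. The integrated mean curvature of a face is $\mathbf H_i=\frac12\sum_j\Re E_{ij}$. Two such nets are \emph{spin equivalent} if $E'_{ij}=\overline{\psi_i}E_{ij}\psi_j$ and $n_i'=\psi_i^{-1}n_i\psi_i$ for some $\psi:F\to\H^*$.
\end{definition}

The two inequalities are implicit in \cite{HY}, since without them the dihedral angle or the mean curvature of the edge is undefined. As there, faces need not be planar and $f$ need not be an embedding.

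\begin{definition}
A \emph{weight} $A$ assigns to each oriented edge of $G$ an element $A_{ij}\in\C\qj$, with $A_{ji}=\overline{A_{ij}}$. The weights form a real vector space $\cA$ of dimension $2|E|$, and $\cA^*$ is the set of weights without zero entries. The \emph{Dirac operator} of $A$ acts on spinors $\phi:F\to\H$ by
\[(D\phi)_i=\sum_jA_{ij}\phi_j.\]
A nowhere vanishing spinor \emph{realizes} $A$ if
\begin{equation}\label{eq:real}
E_{ij}=\overline{\phi_i}A_{ij}\phi_j,\qquad n_i=\phi_i^{-1}\qk\,\phi_i
\end{equation}
are the hyperedges and normals of a face-edge-constraint net. A \emph{spin class} is an orbit in $\cA^*$ of the action $A_{ij}\mapsto\overline{u_i}A_{ij}u_j$ of $(\C^*)^F$.
\end{definition}

An intrinsic net with any spinor connection gives the weight $A_{ij}=\mathfrak e^i_{ij}g_{ij}\in\C\qj\setminus\{0\}$, in the notation of \cite{HY}. Its Dirac operator is $\frac12D$, and \eqref{eq:real} is the formula given there for a realization.

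Conversely, every face-edge-constraint net has the form \eqref{eq:real}. The normal determines $\phi_i$ up to a left factor in $\C^*$, and the relation $n_iE_{ij}=-E_{ij}n_j$ says that $A_{ij}\in\C\qj$. So every such net has a spin class, and two of them are spin equivalent exactly when their classes agree.

Write $A_{ij}=a_{ij}\qj$. The action multiplies $a_{ij}$ by $\overline{u_iu_j}$, so the spin classes form a complex torus. Its dimension is $|E|-|F|$ if $G$ is not bipartite. Up to sign and conjugation, the spin multi-ratio of an even loop is the alternating product of the $a_{ij}$ along it. These products generate the characters of the torus, because an integer function on the edges with sum zero at every node decomposes into alternating closed walks.

For a spinor $\phi$ and any two nodes $u,v$ put
\[\phi_v\overline{\phi_u}=\alpha_{uv}+\beta_{uv}\qj,\qquad \alpha_{uv},\beta_{uv}\in\C.\]
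If $\phi_u,\phi_v\ne0$, then $n_u=-n_v$ is equivalent to $\alpha_{uv}=0$, and $n_u=n_v$ is equivalent to $\beta_{uv}=0$. We also put $J_{ij}=\Im(\overline{\phi_i}A_{ij}\phi_j)$, regarded as a $1$-form on $X$.

\begin{lemma}\label{lem:crit}
A spinor $\phi$ realizes $A\in\cA^*$ if and only if $\alpha_{ij}\neq0$ on every edge and $J$ is exact. For nowhere vanishing $\phi$, the form $J$ is closed if and only if $D\phi=\rho\phi$ for some $\rho:F\to\R$.
\end{lemma}
\begin{proof}
The quantities \eqref{eq:real} always satisfy $n_iE_{ij}=-E_{ij}n_j$. If $\alpha_{ij}\ne0$, then $E_{ij}\neq0$ and $n_i+n_j\neq0$, so $0\neq J_{ij}\perp n_i+n_j$ by Lemma~\ref{lem:plane}. This proves the first claim. The second follows from $\sum_jE_{ij}=\overline{\phi_i}(D\phi)_i$.
\end{proof}

\begin{remark}
Nowhere vanishing solutions of the Dirac equation are easy to find: maximize $\sum_i\overline{\phi_i}(D\phi)_i$ subject to $|\phi_i|=1$. The difficulty lies in the condition $\alpha_{ij}\neq0$ and in the periods.
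\end{remark}

\section{The realization problem on the sphere}
\label{sec:sphere}

\subsection{Odd Cycles without Crossing Chords}

A \emph{chord} of a cycle or path is an edge of $G$ which joins two of its nodes but does not belong to it. Two chords \emph{cross} if their four ends are distinct and alternate. We call a cycle or path \emph{plain} if no two of its chords cross. Cycles are added as edge sets modulo~$2$.

\begin{lemma}\label{lem:plain}
In a $3$-connected plane graph $G$ which is not bipartite, every edge $ij$ lies on a plain odd cycle.
\end{lemma}
\begin{proof}
Call a cycle through $ij$ \emph{almost plain} if no two chords avoiding $i$ cross.

\emph{Step 1: there is an odd almost plain cycle.}
Let $C$ be an odd cycle bounding a cell.

Suppose first that $i\in C$. The cell of $G-i$ containing $i$ is bounded by a cycle, which passes through the neighbours $j=k_0,k_1,\dots,k_{d-1}$ of $i$ in this order. For $1\le m<d$, follow it from $j$ to $k_m$ and close up through $i$. The resulting cycle $Z_m$ is almost plain. The cells at $i$ are bounded by $Z_1$, by the sums $Z_m+Z_{m+1}$, and by one more induced cycle through $ij$. As $C$ is among them, the claim follows.

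Now let $i\notin C$. Apply Menger's theorem to $C$ and a set consisting of $i$, $j$ and another neighbour of $i$. We obtain disjoint induced paths $P,Q,R$ in $G-i$ from neighbours of $i$ to $C$, with $Q$ starting at $j$, which meet $C$ only in their last nodes $a,b,c$. These nodes divide $C$ into arcs $ab$, $bc$, $ca$. Choose the paths so that the arc $ca$ is as short as possible.

Together with $C$ and $i$ the paths form a subdivided $K_4$. Its regions are the cell of $C$ and three more, $\Delta_{PQ}$, $\Delta_{QR}$, $\Delta_{RP}$. An edge of $G$ between two of its nodes lies in the closure of a region incident to both. Since $C,P,Q,R$ are induced, all chords of $\partial\Delta_{PQ}$ avoiding $i$ lie in $\Delta_{PQ}$. So $\partial\Delta_{PQ}$ is almost plain, and likewise $\partial\Delta_{QR}$. We may assume that both are even. Then $\partial\Delta_{RP}$ is odd.

By minimality, no node of $P-a$ or $R-c$ is adjacent to an interior node of the arc $ca$. An edge from $P-a$ to $c$ and an edge from $R-c$ to $a$ would cross in $\Delta_{RP}$. By symmetry we may assume that there is no edge from $P-a$ to $c$.

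Let $q$ be the first node of $Q$ which has a neighbour other than $b$ on the arc $bc$, and let $b'$ be such a neighbour closest to $c$. Go from $i$ to $j$, along $Q$ to $q$, on to $b'$, and along the arc to $c$. Let $Z$ be the cycle which returns to $i$ along $R$, and $Z'$ the one which returns along the arc $ca$ and $P$. Since $Z+Z'=\partial\Delta_{RP}$, one of them is odd.

The nodes of $Z$ lie on $\partial\Delta_{QR}$ in the same order, so $Z$ is almost plain. By our choices, every chord of $Z'$ avoiding $i$ joins $P$ to $Q$. These edges lie in the closure of $\Delta_{PQ}$ and do not cross, so $Z'$ is almost plain too.

\emph{Step 2: there is a plain odd cycle through $ij$, or there is a gate.}
A \emph{gate} is a $4$-cycle $i\,y\,x\,y'$ avoiding $j$, together with a plain path $I$ of odd length from $y$ to $y'$, such that no interior node of $I$ is adjacent to $i$ and $I$ runs in the side of the $4$-cycle not containing $j$. We call this the \emph{inner side}.

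Let $i\,v_0v_1\dots v_m$, with $v_0=j$ and $m$ odd, be a shortest odd almost plain cycle. Every chord $v_pv_r$ has $r-p$ even and every chord $iv_s$ has $s$ even, since otherwise the chord would be a shortcut. Suppose that $iv_s$ crosses a chord $v_pv_r$, so $p<s<r$, and take $p$ minimal for this $s$. The cycle
\[i\,v_0\dots v_p\,v_r\,v_{r-1}\dots v_s\]
is odd. Every edge from $\{v_0,\dots,v_p\}$ to $\{v_s,\dots,v_r\}$ starts at $v_p$, for otherwise it would cross $v_pv_r$ or contradict the choice of $p$. Hence reversing the last segment creates no crossing of chords avoiding $i$, and the new cycle is almost plain. It cannot be shorter, so $p=s-1$ and $r=m$.

No $v_t$ with $s<t<m$ is adjacent to $i$: the chord $iv_t$ would cross $v_{s-1}v_m$, whereas the same argument shows that its minimal $p$ is $t-1$. Put $x=v_{s-1}$, $y=v_s$, $y'=v_m$ and $I=v_s\dots v_m$. Then $x\ne j$, as $s$ is even. The disjoint paths $i\,v_0\dots x$ and $I$ join alternating pairs of nodes of the $4$-cycle $i\,y\,x\,y'$, so they run on different sides of it. We have found a gate.

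\emph{Step 3: a gate yields a plain odd cycle.}
Choose a gate with maximal inner side. Since $G-\{i,x\}$ is connected, it contains a shortest path $Q$ from $j$ to $\{y,y'\}$, say ending at $y$. This path is induced and does not enter the inner side. If $i$ has a neighbour at odd distance from $j$ along $Q$, we get an odd cycle all of whose chords end at $i$, and we are done.

Otherwise $Q$ has even length, and its penultimate node $q$ differs from $j$. Suppose that $q$ is adjacent to $y'$. The three paths from $y$ to $y'$ through $i$, $x$ and $q$ bound three regions. The one between $i$ and $x$ is the inner side, so $j$, being adjacent to $i$, lies in the one between $i$ and $q$. Then $i\,y\,q\,y'$ with $I$ is a gate with a larger inner side, a contradiction.

Hence no edge joins $Q-y$ to $I-y$. The cycle formed by $i$, $Q$ and $I$ is odd. Its chords are chords of $I$ or join $i$ to $Q$, so it is plain.
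\end{proof}

\subsection{Nets with an Odd Vertex}

For real $\rho$ the operator $D-\rho$ is $\H$-linear from the right and self-adjoint. It therefore has $|F|$ real eigenvalues, counted with multiplicity.

\begin{theorem}\label{thm:eigen}
Let $X$ be a net on the sphere with a vertex of odd degree, and let $A\in\cA^*$ be arbitrary. For all $\rho\in\R^F$ outside a semialgebraic set of positive codimension, the eigenvalues of $D-\rho$ are simple and every eigenspinor realizes $A$. The net belonging to the eigenvalue $\lambda$ has $2\mathbf H_i=(\rho_i+\lambda)|\phi_i|^2$.
\end{theorem}
\begin{proof}
Call $\rho$ \emph{singular} if $\ker(D-\rho)\neq0$. Call it \emph{good} if the kernel is spanned by one spinor and this spinor has $\alpha_{ij}\neq0$ on all edges. By Lemma~\ref{lem:crit} such a spinor realizes $A$, since closed forms on the sphere are exact.

Fix a node $o$. Let $U_o\subset\R^{F\setminus o}$ be the nonempty Zariski open set where the submatrix of $D-\rho$ on $F\setminus o$ is invertible. For $\rho\in U_o$ there is a unique $\phi$, rational in $\rho$, with $\phi_o=1$ and $(D\phi)_v=\rho_v\phi_v$ for $v\neq o$. As $\sum_v\overline{\phi_v}(D\phi)_v$ is real, so is $\rho_o:=(D\phi)_o$. Thus $U_o$ parametrizes singular potentials whose kernel is spanned by a spinor with $\phi_o\neq0$.

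All such potentials arise in this way. Indeed, extend a null vector $\psi$ of the submatrix by zero. Then $(D-\rho)\psi$ is supported at $o$ and orthogonal to $\phi$, so it vanishes. Hence $\psi$ is a multiple of $\phi$ with $\psi_o=0$, and $\psi=0$.

For small $\eps_v=1/\rho_v$ and $v\neq o$ the solution is the convergent series
\[\phi_v=\sum \eps_{w_0}\cdots\eps_{w_{r-1}}\,A_{w_0w_1}\cdots A_{w_{r-1}w_r}\]
over all walks from $v=w_0$ which stop on first reaching $o=w_r$. The coefficient of a squarefree monomial is a sum over the paths with a given set of nodes. A shortest path from $v$ to $o$ is the only such path on its nodes, so $\phi_v\not\equiv0$.

Now let $ij$ be an edge, take $o=i$, and let $Z$ be a plain odd cycle through $ij$ (Lemma~\ref{lem:plain}). The ends of any chord disconnect the graph induced on $Z$, so $Z$ is the only Hamiltonian cycle of this graph. The coefficient of $\prod_{v\in Z-i}\eps_v$ in $\phi_j$ is therefore a single product of an even number of weights, a nonzero element of $\C$. So at a generic point of $U_i$ the spinor vanishes nowhere and $\alpha_{ij}\neq0$. This potential is also parametrized by every other $U_o$, so $\alpha_{ij}$ is a nonzero rational function on every $U_o$. Consequently generic points of each $U_o$ are good.

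The singular potentials which are not good form a semialgebraic set. If its dimension were at least $|F|-1$, it would contain a smooth hypersurface $N$ along which the kernel has constant dimension. Differentiating $(D-\rho)\phi=0$ along $N$ shows that $(|\phi_v|^2)_{v\in F}$ is normal to $N$ for every $\phi$ in the kernel. Choose such a $\phi$ and a node with $\phi_o\neq0$. Then no nonzero element of the kernel vanishes at $o$. So the kernel is spanned by $\phi$, and $N$ projects locally onto an open subset of $U_o$. This contradicts the previous paragraph.

The set thus has dimension at most $|F|-2$, and its translates by constant functions fill a set of dimension at most $|F|-1$. For $\rho$ outside the latter set, $\rho+\lambda$ is good for every eigenvalue $\lambda$. The formula for $\mathbf H_i$ follows from $\sum_jE_{ij}=\overline{\phi_i}(D\phi)_i$.
\end{proof}

\subsection{Nets without Odd Vertices}

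The following obstruction holds in every genus. It is reminiscent of Fisk's theorem \cite{Fi} that if a triangulated sphere has exactly two odd vertices, then they are not adjacent.

\begin{proposition}\label{prop:bip}
Let $G$ be bipartite. Suppose that $A_{kl}\in\R\qj$ on all edges but one, and that on this edge $A_{ij}=a\qj$ with $a\notin\R$. Then every solution of $D\phi=\rho\phi$ with real $\rho$ has $\alpha_{ij}=0$. In particular $A$ is not realized.
\end{proposition}
\begin{proof}
For $\sigma\in\Im\H$ put $\sigma_k=\sigma$ on the colour class of $i$ and $\sigma_k=\qj^{-1}\sigma\qj$ on the other class. Summing $\Re\big(\overline{\phi_k}\sigma_k(D\phi)_k\big)=0$ over all nodes gives
\[\sum_{\text{edges }kl}\Re\big(\overline{\phi_k}(\sigma_kA_{kl}-A_{kl}\sigma_l)\phi_l\big)=0.\]
Only the edge $ij$ contributes, and its middle factor is $(\sigma a-a\sigma)\qj$. As $\sigma$ varies this runs through $\C$. So $\Re(\lambda\phi_j\overline{\phi_i})=0$ for all $\lambda\in\C$.
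\end{proof}

\begin{remark}
Such weights do come from intrinsic nets with their preferred lifting. The multi-ratios of the regular octahedron are real, so its weight may be taken in $\R\qj$. Turning one edge vector $\mathfrak e^i_{ij}$ inside its face by a small angle $t$ multiplies $A_{ij}$ by $e^{\qk t/2}$ and changes no other entry. The resulting intrinsic net has no realization.
\end{remark}

\begin{theorem}\label{thm:main}
Let $X$ be a net on the sphere. Every spin class is realized by a face-edge-constraint net if and only if $X$ has a vertex of odd degree. In that case every intrinsic net on $X$, with every spinor connection, has a realization, and the spin multi-ratio identifies the spin equivalence classes of face-edge-constraint nets on $X$ with $(\C^*)^{|V|-2}$.
\end{theorem}
\begin{proof}
Combine Theorem~\ref{thm:eigen} and Proposition~\ref{prop:bip} with the description of the spin classes in Section~\ref{sec:prelim}. By Euler's formula $|E|-|F|=|V|-2$.
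\end{proof}

\section{The realization problem in higher genus}
\label{sec:periods}

\subsection{An Obstruction for Coarse Nets}

The \emph{face-width} of a net of positive genus is the least number of points in which a non-contractible closed curve meets its $1$-skeleton.

\begin{proposition}\label{prop:coarse}
If $3|V|+4|F|<2|E|$, then the realized weights form a null set in $\cA$. There are such nets of arbitrarily large face-width.
\end{proposition}
\begin{proof}
A realized weight depends semialgebraically on $f$, on $n$, and on the choice of the $\phi_i$ for the given normals. These are at most $3|V|+2|F|+2|F|$ parameters, whereas $\dim\cA=2|E|$.

The surface of genus two glued from an octagon has $(|V|,|E|,|F|)=(1,4,1)$, so all its finite covers satisfy the inequality. Surface groups are residually finite \cite{He}, so there are covers of arbitrarily large face-width. Those of large face-width look locally like the regular hyperbolic tiling $\{8,8\}$ and are polyhedral.
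\end{proof}

\subsection{Scaffolds}

We will solve the Dirac equation on several separate pieces of $G$, couple the pieces weakly, and use the couplings to control the periods.

\begin{definition}
Let $K$ be a simplicial triangulation of $\Sigma$. If $\Sigma$ is a sphere and $G$ is bipartite, $K$ may also be a single edge. A \emph{scaffold} over $K$ consists of disjoint sets of nodes $C_a$, the \emph{cores}, one for each vertex $a$ of $K$, and of three paths from $C_a$ to $C_b$ for each edge $ab$. The interiors of all these paths are disjoint from each other and from the cores.

Each path has a distinguished interior node, its \emph{link}, whose two neighbours on the path are its \emph{feet}. The \emph{body} $T_a$ consists of $C_a$ and the pieces of the paths between $C_a$ and their links, the links excluded. We require:
\begin{enumerate}
\item[(S1)] No edge joins two different bodies, and every cycle within a body is contractible.
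\item[(S2)] The vertex $a$ is placed at a node of $C_a$, the \emph{root}. Each path over $ab$, continued within the cores to the roots, is homotopic to $ab$.
\item[(S3)] Each core is a single node, or induces a $2$-connected graph in which the three paths over any edge end at distinct nodes.
\item[(S4)] If $X$ has a vertex of odd degree, one designated core $C_1$ induces a graph which is not bipartite.
\end{enumerate}
\end{definition}

Fix a scaffold. Let $B$ be the set of roots, $T$ the union of the bodies, and $S$ the union of $T$ and the links. For $p=(A,\rho,q)\in\cA\times\R^{T\setminus B}\times(\H^*)^B$ and $\eps\in\R^{F\setminus T}$ consider the linear system
\begin{equation}\label{eq:sys}
\phi|_B=q,\qquad (D\phi)_v=\rho_v\phi_v\quad(v\in T\setminus B),\qquad \phi_v=\eps_v(D\phi)_v\quad(v\notin T).
\end{equation}
Zero entries of $A$ are allowed. We only consider $p$ for which the system is uniquely solvable at $\eps=0$. Then $\phi$ is rational in $(p,\eps)$, and $\sum_jJ_{vj}=0$ for all $v\notin B$.

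A \emph{cocycle} is an antisymmetric $\R^3$-valued function $\omega$ on the oriented edges of $G$ with sum zero around every cell. The form $J$ is exact on $X$ if and only if
\[\Psi(\omega):=\sum_{\text{edges }ij}\langle\omega_{ij},J_{ij}\rangle\]
vanishes for all cocycles. Since $\Psi$ annihilates the coboundaries of functions vanishing on $B$, it is a linear form on $\Omega=H^1(\Sigma,B;\R^3)$. By (S2), an element of $\Omega$ is determined by its sums $\omega(ab)$ from root to root along the paths, and these add up to zero around each triangle of $K$. By (S1), it has a representative which vanishes on the edges within the bodies. Hence $\Psi=0$ at $\eps=0$.

If $G$ is bipartite, one of the equations $\Psi=0$ is redundant. Put $\nu_i=\pm n_i$, with the sign given by the colour of $i$, and with $n_i$ arbitrary where $\phi_i=0$. Then $\langle\nu_j-\nu_i,J_{ij}\rangle=0$ on every edge. So $\Psi(\omega_q)=0$ identically, where $\omega_q(ab)=\nu_b-\nu_a$ depends only on $q$.

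Let $W_p\subset\Omega$ be the common kernel of the forms $\partial\Psi/\partial\eps_z$ at $\eps=0$, where $z$ runs through the links. We call $p$ \emph{regular} if $G$ is not bipartite and $W_p=0$, or if $G$ is bipartite and $W_p=\R\omega_q\neq0$. This is a Zariski open condition.

For regular $p$, the implicit function theorem solves $\Psi=0$ near $\eps=0$ for some of the link variables in terms of the remaining components of $\eps$. The solutions form a germ $\cM_p$ of an analytic manifold, and the Taylor coefficients of the solution are rational functions of $p$.

Call a polynomial in $(A,\eps,\phi)$ \emph{nontrivial} if it does not vanish identically on $\cM_p$ for some regular $p$. One of its Taylor coefficients is then a nonzero rational function, so the same holds for all $p$ in a nonempty Zariski open set. In particular, products of nontrivial polynomials are nontrivial. All of this remains true if $A$ is restricted to vanish on the edges not contained in $S$.

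Given a spanning tree in each core, the paths extend it to a spanning tree of the body. A \emph{tree point} is a $p$ with the following properties:
\begin{itemize}
\item $|A_{ij}|=1$ on the trees, and $A=0$ on all other edges except those from a link to its feet;
\item $\rho_v$ is the degree of $v$ in its tree;
\item $|q_a|=1$, and any two or three of the normals $n_a$ at the roots are linearly independent.
\end{itemize}
At $\eps=0$ a solution is given by $\phi_j=A_{ij}^{-1}\phi_i$ along the trees. It is unique, because the substitution $\phi_v\xi_v$ turns \eqref{eq:sys} into the Laplace equation for $\xi$ on each tree, with prescribed value at the root. On the tree edges $E_{ij}=1$, so the normals on $T_a$ alternate between $n_a$ and $-n_a$.

\begin{lemma}\label{lem:regular}
Let $z,z'$ be two links over an edge $ab$, and let a spanning tree be given in every core other than $C_1$. There are a regular tree point $p$ with these trees and a curve in $\cM_p$ through $0$ with $\dot\eps_z=1$ and $\dot\eps_{z'}=-1$. Along it, $\dot J=\pm\,n_a\times n_b$ flows around the cycle formed by $z$, $z'$ and the two trees, and $\dot J=0$ on all other edges.
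\end{lemma}
\begin{proof}
Consider any tree point and any link $y$, lying over an edge $cd$, with feet $x\in T_c$ and $x'\in T_d$. To first order in $\eps_y$,
\[J_{xy}=J_{yx'}=\eps_y\,d_y,\qquad d_y=\Im\big(\overline{\phi_x}A_{xy}A_{yx'}\phi_{x'}\big).\]
So $\partial\Psi/\partial\eps_y$ is the form $\omega\mapsto\langle\omega(cd),d_y\rangle$. The product $A_{xy}A_{yx'}$ is an arbitrary complex number. By Lemma~\ref{lem:plane}, $d_y$ can therefore be any vector in $(n_x-n_{x'})^\perp$. This is one of the two planes $(n_c\pm n_d)^\perp$, both of which contain $n_c\times n_d$.

Over every edge $cd$, give two links the vector $n_c\times n_d$, and give the third an independent vector in its plane. Over $ab$ let the first two be $z$ and $z'$. Then every $\omega\in W_p$ has $\omega(cd)$ parallel to one of $n_c\pm n_d$. In a triangle of $K$ the three directions are pairwise independent, so if $\omega$ vanishes on one side it vanishes on all three. It follows that $\omega$ is determined by its value on a single edge, and $\dim W_p\le1$. If $G$ is bipartite, $p$ is thus regular.

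Suppose that all vertices of $X$ have even degree but $G$ is not bipartite. The parity of cycles defines a connected double cover of $\Sigma$ on which $G$ becomes bipartite. The scaffold and $p$ lift, and by the same argument the kernel upstairs is spanned by $\omega_q$. This element changes sign under the deck transformation, so $W_p=0$.

Suppose finally that $X$ has an odd vertex. Choose an edge $1c\neq ab$ of $K$ and two paths over it. In a $2$-connected graph which is not bipartite, any two nodes are joined by paths of both parities. So we can choose the tree in $C_1$ such that the cycle formed by the two paths and the trees is odd. The two links then have different planes. Over $1c$ we change the vectors $d_y$ so that they span $\R^3$. Now $\omega(1c)=0$ for $\omega\in W_p$, and again $W_p=0$.

Since $d_z=d_{z'}$, the vector with $\dot\eps_z=1$, $\dot\eps_{z'}=-1$ and all other components zero is tangent to $\cM_p$. Along a curve with this tangent, $\sum_jJ_{vj}=0$ at every node. The derivative $\dot J$ is supported on the trees and on the edges at $z$ and $z'$, where we have computed it. This determines it on the trees.
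\end{proof}

\begin{lemma}\label{lem:distinct}
For distinct $u,v\in S$ the polynomial $h_{uv}=|\alpha_{uv}|^2|\beta_{uv}|^2$ is nontrivial, even if $A$ is restricted to vanish on the edges not contained in $S$.
\end{lemma}
\begin{proof}
We work under this restriction. By Lemma~\ref{lem:regular}, generic $p$ are regular. So a polynomial is nontrivial as soon as it is nonzero at $\eps=0$ for some $p$.

If $u$ and $v$ lie in different bodies, then $h_{uv}\neq0$ at any tree point. If both lie in $C_1$, join them by an even path and by an odd path, and extend each path to a spanning tree. At the corresponding tree points $\alpha_{uv}\neq0$ and $\beta_{uv}\neq0$, respectively.

Next let $u,v$ lie in one body $T_a$, but not both in $C_1$. We can choose the tree and two links $z,z'$ over an edge $ab$ so that the tree path from $u$ to $v$ shares $\ell\geq1$ edges with the tree path between the feet of $z$ and $z'$:
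\begin{itemize}
\item If $u$ lies outside the core, and $v$ is not further out on the same path, any tree will do. Let $z$ be the link of that path.
\item If both lie in the core, join the ends of two paths over $ab$ by a path in the core. By (S3), $u$ and $v$ can be connected to this path by two disjoint paths. Extend the union to a spanning tree.
\end{itemize}
Take the curve of Lemma~\ref{lem:regular} and write $\dot\phi_w=\phi_w\xi_w$ on $T_a$. On tree edges $E_{ij}=1$, so $\dot J_{ij}=\Im(\xi_j-\xi_i)$. The $\ell$ shared edges form a path, and therefore
\[\Im(\xi_v-\xi_u)=\pm\,\ell\,n_a\times n_b.\]
Moreover $\dot n_w=2\,n_w\times\Im\xi_w$. Initially $n_v=\sigma n_u$ for a sign $\sigma$, and
\[\dot n_v-\sigma\dot n_u=\pm2\ell\;n_a\times(n_a\times n_b)\neq0.\]
So $n_v\neq\pm n_u$ at nearby points of the curve.

Finally let $u$ be a link with feet $x,x'$. Then $\phi_u=\eps_u(D\phi)_u$, and $\eps_u$ is nontrivial by Lemma~\ref{lem:regular}. At a tree point and $\eps=0$, the quaternion $(D\phi)_u=A_{ux}\phi_x+A_{ux'}\phi_{x'}$ takes every value as these two weights vary, because $n_x\neq n_{x'}$. This affects neither $\phi$ on the bodies nor $D\phi$ at the other links. Hence $h_{uv}$ is a product of nontrivial polynomials, whether $v$ is a link or lies in a body.
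\end{proof}

\begin{proposition}\label{prop:scaffold}
If $G$ contains a scaffold, then all weights outside a proper real algebraic subset of $\cA$ are realized.
\end{proposition}
\begin{proof}
We show that $|\alpha_{ij}|^2$ is nontrivial for every edge $ij$. For $i,j\in S$ this follows from Lemma~\ref{lem:distinct}. Otherwise, as $G$ is $2$-connected, $ij$ lies on a path $w_0\dots w_r$ with $r\ge2$, with distinct ends in $S$ and with interior outside $S$.

Take a regular $p$, with $A$ supported in $S$, such that $h_{w_0w_r}\not\equiv0$ on $\cM_p$. Now give the edges of the path nonzero weights. This changes nothing as long as $\eps$ vanishes on the interior of the path. So $p$ is still regular, and still $h_{w_0w_r}\not\equiv0$ on $\cM_p$. The $\eps_{w_k}$ with $0<k<r$ are free coordinates on $\cM_p$, so there are points arbitrarily near $0$ at which they and $h_{w_0w_r}$ are all nonzero.

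At such a point put $\chi_k=A_{w_0w_1}\cdots A_{w_{k-1}w_k}\phi_{w_k}$. The system \eqref{eq:sys} gives
\[\chi_k=\eps_{w_k}\big(|A_{w_{k-1}w_k}|^2\chi_{k-1}+\chi_{k+1}\big),\qquad 0<k<r.\]
Hence the space $\C\chi_k+\C\chi_{k+1}$ does not depend on $k$. It contains $\chi_0$ and $\chi_r$, which are independent over $\C$ because $h_{w_0w_r}\neq0$. So $\chi_k$ and $\chi_{k+1}$ are independent for every $k$. For the edge $ij$ this says $A_{ij}\phi_j\notin\C\phi_i$, that is, $\alpha_{ij}\neq0$.

The product of all $|\alpha_{ij}|^2$ is thus nontrivial. For $p$ in a nonempty Zariski open set there is a point of $\cM_p$ where it is nonzero, and there $J$ is exact. The projection of this set to $\cA$ contains a nonempty Zariski open set, and Lemma~\ref{lem:crit} applies.
\end{proof}

\subsection{Fine Nets}

\begin{theorem}\label{thm:fine}
There is an absolute constant $\delta>0$ with the following property. Let $K$ be a simplicial triangulation of a closed oriented surface $\Sigma$ of any genus, metrized by equilateral triangles of side $1$. If $X$ is a net on $\Sigma$ whose faces have diameter at most $\delta$, then all weights outside a proper real algebraic subset of $\cA$ are realized by closed face-edge-constraint nets in $\R^3$. The same conclusion holds for every net on the sphere.
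\end{theorem}
\begin{proof}
We construct scaffolds. The cells of $G$ have diameter at most $2\delta$.

If $X$ has an odd vertex, that vertex has barycentric coordinate at least $1/3$ with respect to some vertex of $K$, which we label $1$. A radial homeomorphism of the star of $1$, with an absolute Lipschitz constant, moves it to within distance $1/20$ of $1$. After decreasing $\delta$ we may assume that it lies there.

Let $C_a$ consist of the nodes of all cells which meet the open disc of radius $1/10$ about $a$. Any two of these cells are connected by a chain of such cells in which consecutive ones share an edge. So $C_a$ induces a $2$-connected graph, which lies in a slightly larger disc. Condition (S4) holds by the previous paragraph.

For each edge $ab$ take three segments from the disc about $a$ to the disc about $b$, one on $ab$ and two parallel to it at distance $1/100$. For each segment choose a shortest path from $C_a$ to $C_b$ through nodes of these two cores and of the cells meeting the segment. It is induced, and only its first and last interior nodes are adjacent to $C_a$ and $C_b$. For small $\delta$ it has at least three interior nodes, and it stays far from the other paths and the other cores. Let its second interior node be the link. Then (S1)--(S3) hold, after moving each vertex of $K$ to a node of its core.

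For the last claim we may assume by Theorem~\ref{thm:main} that $G$ is bipartite. Choose a node $s$ and delete it together with its neighbours. What remains is nonempty, and by $3$-connectivity any component of it is adjacent to three neighbours $z_1,z_2,z_3$ of $s$. Choose a neighbour of each $z_k$ in this component, and a minimal tree in the component containing the chosen nodes. The tree consists of three, possibly trivial, paths from a node $t$. The cores $\{s\}$, $\{t\}$ and the links $z_1,z_2,z_3$ form a scaffold over a single edge.
\end{proof}

\begin{corollary}
Almost every spin class on $X$ is realized in each of the following cases.
\begin{enumerate}
\item $X$ arises from a simplicial triangulation of any genus by dividing each triangle regularly into $k^2$ triangles, where $k\geq1/\delta$.
\item $X$ has genus $g\ge1$ and face-width at least a constant $w(g)$.
\end{enumerate}
The constant $w(g)$ cannot be chosen independently of $g$.
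\end{corollary}
\begin{proof}
The first case is immediate. For the second we use a theorem of Robertson and Seymour \cite{RS}, see also \cite[\S5.9]{MT}: for every graph $\Gamma$ embedded in a closed surface other than the sphere there is a $w$ such that every graph embedded there with face-width at least $w$ contains $\Gamma$ as a surface minor.

Fix $K$, and let $\Gamma$ be the dual graph of a subdivision of $K$ so fine that the faces of $\Gamma$ have diameter at most $\delta$. As $\Gamma$ is trivalent, the $1$-skeleton of $X$ contains a subdivision of $\Gamma$ after a homeomorphism of $\Sigma$. Every face of $X$ then lies in a face of $\Gamma$, and Theorem~\ref{thm:fine} applies. The last assertion follows from Proposition~\ref{prop:coarse}.
\end{proof}

To sum up, the discrete Garsia--R\"uedy statement holds on the sphere exactly for the nets with an odd vertex. It fails in every genus when the dual graph is bipartite, and it holds up to a null set of classes on all spheres and all fine nets. Two questions remain open. We have not determined the exceptional classes in the bipartite case, and we do not know whether there are any on a fine net of positive genus whose dual graph is not bipartite.

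\end{document}
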